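\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Con}{\mathscr C}
\newcommand{\eps}{\varepsilon}
\newcommand{\jxi}{\langle\xi\rangle}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Cobs}{C_{\mathrm{obs}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Escape functions and wave controllability]
{Escape functions and wave controllability on a rough compact manifold}
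\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq, Dehman and Le Rousseau proved that, on a compact manifold without
boundary, the geometric control condition for a $\Con^1$-metric implies
the exact controllability of waves, both for that metric and for its
small Lipschitz perturbations. We give a short proof, with the same
hypotheses and the same control time. It uses neither defect measures nor
the Coifman--Meyer commutator theorem. Although geodesics are not unique,
the geometric condition provides one smooth escape function. The
positivity of the associated commutator is an open condition on the
coefficients in the Lipschitz norm, so it need only be checked for smooth
coefficients, where it is G\r{a}rding's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Waves on a compact Riemannian manifold can be observed and controlled from
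an open set $\omega$ in time $T$ if every unit-speed geodesic visits
$\omega$ during $(0,T)$. For smooth metrics this goes back to Rauch and
Taylor \cite{RT} and to Bardos, Lebeau and Rauch \cite{BLR}. Burq
\cite{Burq} lowered the regularity to $\Con^2$. For a $\Con^1$-metric,
several geodesics may share the same initial position and velocity. Burq,
Dehman and Le Rousseau \cite{BDLR} showed that the result survives if all
of them visit $\omega$, and that it then extends to nearby Lipschitz
metrics.

The proof in \cite{BDLR} has three stages. A microlocal defect measure is
attached to a sequence of waves violating observability. A transport
equation with continuous coefficients is derived for this measure, using a
theorem of Coifman and Meyer \cite{CM}. Finally, the support of the
measure is shown to be a union of integral curves, a fact that also
follows from the superposition principle \cite{AC}. The articles
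\cite{BDLR1,BDLR2} treat manifolds with boundary by the same plan, with
semiclassical measures. Rougher coefficients are reached by regularization
in \cite{DE,EIMO}, but under a multiplier condition instead of the
geometric one.

In the present article these three stages are replaced by one inequality
for a quadratic form. The argument rests on the following observations.
\begin{enumerate}
\item If a continuous vector field $X$ has no integral curve of duration
$T$ in a compact set $K$, then some \emph{smooth} function $a$ satisfies
$\sup|a|<T/2$ and $Xa\geq1$ on $K$.
\item Once a smooth multiplier is fixed, its commutator with the Helmholtz
operator depends continuously on the coefficients in the Lipschitz norm,
by Schur's test. Hence its positivity need only be proven for one smooth
approximation of the coefficients, chosen after the multiplier.
\item A resolvent estimate usually gives observability only in a longer
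time. With the multiplier $k\tan(ka)$, for $k$ slightly larger than
$\pi/T$, no time is lost.
\end{enumerate}

Each ingredient has antecedents. Escape functions come from Morawetz,
Ralston and Strauss \cite{MRS}; see Miller \cite{Mi02} for their role in
control. Building a Lyapunov function by penalizing deviations from orbits
is an idea from weak KAM theory \cite{FP}, and smooth Lyapunov functions
without uniqueness of orbits are constructed in \cite{FS,BS}. Keeping a
multiplier fixed while smoothing the coefficients is the strategy of
\cite{DE,EIMO}, and semiclassical commutators with rough coefficients
appear in \cite{BDLR1}. The passage from a resolvent estimate to
observability is due to Burq and Zworski \cite{BZ} and, with the constant
$\pi$, to Miller \cite[Section~5]{Mi05}. The tangent comes from the
classical proof of Wirtinger's inequality by a Riccati equation
\cite[Chapter~7]{HLP}. Low frequencies are treated as in \cite{BLR}. Our
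contribution is the way these ideas are combined. No result of \cite{BDLR}
is used.

\subsection{Outline}
The rest of this section fixes the notation and states the results.
Section~\ref{sec:geom} constructs the multiplier. Section~\ref{sec:res}
proves a resolvent estimate, from which the main theorem is deduced in
Section~\ref{sec:control}. Section~\ref{sec:support} is a complement: it
recovers the support theorem of \cite{BDLR} from observation~(1).

\subsection{Setting and well-posedness}
Let $\M$ be a smooth compact manifold without boundary, of dimension
$d\geq1$. Let $\Y(\M)$ be the set of pairs $(\kappa,g)$ made of a positive
Lipschitz function and a Lipschitz metric, with the $W^{1,\infty}$-norm
given by a fixed finite atlas. The pairs of class $\Con^1$ form
$\X^1(\M)$. For $(\kappa,g)\in\Y(\M)$ set
\[
A=\kappa^{-1}\operatorname{div}_g(\kappa\nabla_g),\qquad
P=\partial_t^2-A+1 .
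\]
With $\mu_g$ the Riemannian density, $(\cdot,\cdot)$ and $\|\cdot\|$ refer
to $L^2(\M,\kappa\mu_g)$. We write $\|v\|_\omega=\|\mathbf 1_\omega v\|$
and $\|v\|_{H^1}^2=\|v\|^2+\|\nabla_gv\|^2$.

The operator $1-A$ has an orthonormal basis of eigenfunctions $e_j$, with
eigenvalues $\nu_j^2\geq1$. By a \emph{wave} we mean a solution
$u\in\Con^0(\R;H^1)\cap\Con^1(\R;L^2)$ of $Pu=0$. Waves are the functions
$u=\sum_j(\alpha_je^{i\nu_jt}+\beta_je^{-i\nu_jt})e_j$ with finite energy
\begin{equation}\label{eq:energy}
\E(u)=\tfrac12\big(\|u(t)\|_{H^1}^2+\|\partial_tu(t)\|^2\big)
=\sum_j\nu_j^2\big(|\alpha_j|^2+|\beta_j|^2\big).
\end{equation}
If $I$ is a bounded open interval, then
$\|u\|^2_{H^1(I\times\M)}=2|I|\E(u)$. Expansion in the basis $(e_j)$ shows
that every solution of $Pu=0$ in $H^1(I\times\M)$ is the restriction of a
wave. It also gives
\begin{equation}\label{eq:equi}
\|\partial_tu(t)\|^2=\E(u)+\tfrac12\tfrac{d}{dt}\re(\partial_tu,u).
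\end{equation}
The equation with a source in $L^2$ is solved by Duhamel's formula.

\subsection{Exact controllability and observability}
Let $\omega\subset\M$ be open and $T>0$. \emph{Exact controllability} from
$\omega$ in time $T$ means that for all $(y^0,y^1)\in H^1\times L^2$ there
is $f\in L^2((0,T)\times\M)$ for which the solution of
\[
Py=\mathbf 1_{(0,T)\times\omega}f,\qquad (y,\partial_ty)_{|t=0}=(y^0,y^1),
\]
satisfies $(y,\partial_ty)_{|t=T}=(0,0)$. \emph{Observability} means that
all waves satisfy
\begin{equation}\label{eq:obs}
\E(u)\leq\Cobs\int_0^T\|\partial_tu\|_\omega^2\,dt .
\end{equation}
The second property implies the first by the usual duality \cite{Lions}.
Indeed, for every wave $u$,
\[
\big[(y,u)_{H^1}+(\partial_ty,\partial_tu)\big]_{t=0}^{t=T}
=\int_0^T(\mathbf 1_\omega f,\partial_tu)\,dt .
\]
By \eqref{eq:obs} and the Riesz theorem, there is a wave $w$ such that for
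$f=\partial_tw$ the right-hand side equals
$-(y^0,u(0))_{H^1}-(y^1,\partial_tu(0))$ for all $u$. The bracket then
vanishes at $t=T$ for all $u$, so $y$ is at rest at that time.

\subsection{Main results}
For a $\Con^1$-metric $g^0$, define a continuous vector field $X$ on
$T^*\M$ by
\begin{equation}\label{eq:X}
Xb=\tfrac12\{|\xi|_{g^0}^2,b\},\qquad
\{p,b\}=\partial_\xi p\cdot\partial_xb-\partial_xp\cdot\partial_\xi b .
\end{equation}
Since $|\xi|_{g^0}$ is constant on the integral curves of $X$, Peano's
theorem extends each of them to $\R$. The unit-speed geodesics are the
projections of those lying in $\{|\xi|_{g^0}=1\}$.

\begin{definition}
The pair $(\omega,T)$ satisfies the \emph{geometric control condition} for
$g^0$ if each unit-speed geodesic $\R\to\M$ lies in $\omega$ at some time
$t\in(0,T)$.
\end{definition}

\begin{theorem}[Exact controllability]\label{th:main}
Let $(\kappa^0,g^0)\in\X^1(\M)$, and let $(\omega,T)$ satisfy the
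geometric control condition for $g^0$. There are $\eps>0$ and $\Cobs>0$
such that \eqref{eq:obs} holds for all $(\kappa,g)\in\Y(\M)$ with
\begin{equation}\label{eq:close}
\|(\kappa,g)-(\kappa^0,g^0)\|_{\Y(\M)}\leq\eps .
\end{equation}
For all these coefficients the wave equation is therefore exactly
controllable from $\omega$ in time $T$.
\end{theorem}

This is \cite[Theorem~1.12]{BDLR}, with a uniform observability constant.
The case $(\kappa,g)=(\kappa^0,g^0)$ is \cite[Theorem~1.11]{BDLR}. The
main step is the following stationary estimate.

\begin{proposition}[Resolvent estimate]\label{prop:res}
Under the hypotheses of Theorem~\ref{th:main} there are $\lambda>\pi/T$,
$\eps>0$ and $C>0$ such that
\begin{equation}\label{eq:res}
4\lambda^2\tau^2\|v\|^2\leq\|(A+\tau^2)v\|^2+C\tau^2\|v\|_\omega^2+C\|v\|^2
\end{equation}
for all $(\kappa,g)$ satisfying \eqref{eq:close}, all $\tau\in\R$, and all
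$v\in H^1$ with $Av\in L^2$.
\end{proposition}

Apart from elementary analysis, the proof of Theorem~\ref{th:main} uses
two classical results: the semiclassical calculus for \emph{smooth}
symbols, recalled in Section~\ref{sec:calculus}, and unique continuation
for eigenfunctions, recalled in Section~\ref{sec:low}.

\section{Geometric aspects and operators}\label{sec:geom}

\subsection{Escape functions for a continuous vector field}

\begin{lemma}\label{lem:escape}
Let $X$ be a continuous vector field on a smooth manifold $Y$, let
$K\subset Y$ be compact, and let $T>0$. If $X$ has no integral curve
$[0,T]\to K$, then there is $a\in\Con^\infty(Y;\R)$ with
\[
\sup_Y|a|<T/2,\qquad Xa\geq1\ \text{ on }K .
\]
\end{lemma}

\begin{proof}
We may assume $K\neq\emptyset$. The hypothesis involves only $X_{|K}$.
After embedding $Y$ in some $\R^n$ and extending $X_{|K}$ by Tietze's
theorem, we may thus take $Y=\R^n$ and $X$ compactly supported. Put
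$R=1+\sup|X|$. Call \emph{path} any $R$-Lipschitz map
$\gamma:[0,\ell]\to\R^n$ with $\ell\geq0$, and define its cost by
\[
J(\gamma)=\int_0^\ell F(\gamma,\dot\gamma)\,dt,\qquad
F(z,w)=|w-X(z)|+\min\big(1,\dist(z,K)\big).
\]

There are $S\in(0,T)$ and $\eta>0$ such that every path of duration $S$
costs at least $\eta$. Otherwise, there are paths $\gamma_j$ of duration
$T-1/j$ with $J(\gamma_j)\to0$. Extend them by constants to $[0,T]$; their
costs still tend to $0$. For large $j$ they come within distance $1$ of
$K$, so by Ascoli's theorem a subsequence converges uniformly. The limit
lies in $K$. It is an integral curve, because
$|\gamma_j(t)-\gamma_j(0)-\int_0^tX(\gamma_j)|\leq J(\gamma_j)$. This
contradicts the hypothesis.

With $N=S/\eta$, set
\[
f(z)=\sup\big\{\ell-NJ(\gamma)\,;\ \ell\geq0,\
\gamma:[0,\ell]\to\R^n\text{ a path with }\gamma(\ell)=z\big\}.
\]
Taking $\ell=0$ gives $f\geq0$. Since
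$NJ(\gamma)\geq S\lfloor\ell/S\rfloor$, we have $f\leq S$. Writing each
path as $z$ plus a path ending at $0$ shows that $f$ is a supremum of
continuous functions, hence measurable.

Fix $\theta\in(S/T,1)$. By the uniform continuity of $X$, there is $r>0$
such that $NF(z',X(z))\leq1-\theta$ whenever $z\in K$ and $|z'-z|\leq2r$.
Let $z\in K$, $|y|\leq r$ and $0<s\leq r/R$. Prolong any path ending at
$z-y$ by a segment of velocity $X(z)$ and duration $s$. This increases
$\ell-NJ$ by at least $\theta s$, so
\[
f\big(z-y+sX(z)\big)\geq f(z-y)+\theta s .
\]
Average in $y$ against a smooth probability density $\varphi$ supported in
$\{|y|\leq r\}$, divide by $s$, and let $s\to0$. We get
$X(f*\varphi)\geq\theta$ on $K$. The function $a=(f*\varphi-S/2)/\theta$
then satisfies $Xa\geq1$ on $K$ and $|a|\leq S/(2\theta)<T/2$.
\end{proof}

\subsection{Geometric control condition}
From here to the end of Section~\ref{sec:control} we work under the
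hypotheses of Theorem~\ref{th:main}. The field $X$ is given by
\eqref{eq:X}, and
\[
K=\{(x,\xi)\in T^*\M\,;\ x\notin\omega,\ |\xi|_{g^0}=1\}.
\]

\begin{corollary}\label{cor:b}
There are $\lambda_1>\pi/T$ and $b\in\Con_c^\infty(T^*\M;\R)$ such that
\begin{equation}\label{eq:riccati}
Xb>b^2+\lambda_1^2\quad\text{on }K .
\end{equation}
\end{corollary}

\begin{proof}
The set $K$ is compact. By the geometric control condition, $X$ has no
integral curve $[0,T]\to K$. Take $a$ from Lemma~\ref{lem:escape}, and
choose $k>\lambda_1>\pi/T$ with $k\sup|a|<\pi/2$. Let $b$ be $k\tan(ka)$
times a cutoff equal to $1$ near $K$. On $K$ we have
$Xb=(k^2+b^2)Xa\geq k^2+b^2$.
\end{proof}

\subsection{Symbols and semiclassical operators}\label{sec:calculus}
Fix a smooth positive density $dx$ on $\M$. Adjoints, $(\cdot,\cdot)_0$
and $\|\cdot\|_0$ refer to $L^2(\M,dx)$. Embed $\M$ in some $\R^n$, with
coordinate functions $y_1,\dots,y_n$, and let $V_j$ be the orthogonal
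projection of $\partial_{y_j}$ on $T\M$. Every covector is then
$\xi=\sum_j\xi_j\,dy_j$, where $\xi_j=\xi(V_j)$. For $0<h\leq1$ set
\[
D_j=-ihV_j,\qquad \jxi^2=1+\sum_j\xi_j^2,\qquad
\|v\|_{1,h}^2=\|v\|_0^2+\sum_j\|D_jv\|_0^2 .
\]

Let $\Psi_h^m$ be the class of semiclassical pseudo-differential operators
of order $m$ on $\M$, and let $\Op_h$ be the usual quantization built from
a finite atlas. We use the following facts; see \cite[Chapters~4
and~14]{Zw} or \cite[Appendix~E]{DZ}.
\begin{itemize}
\item An element of $\Psi_h^m$ maps $H^s$ into $H^{s-m}$. If $m\leq0$, it
is bounded on $L^2$ uniformly in $h$.
\item Principal symbols multiply under composition and are conjugated
under taking adjoints. If $Q\in\Psi_h^m$ and $Q'\in\Psi_h^{m'}$ have
principal symbols $q$ and $q'$, then $\frac ih[Q,Q']\in\Psi_h^{m+m'-1}$
has principal symbol $\{q,q'\}$.
\item (G\r{a}rding's inequality.) If $Q\in\Psi_h^2$ has a principal symbol
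$q\geq\delta\jxi^2$ with $\delta>0$, then $\re(Qv,v)_0\geq0$ for all
$v\in H^1$, provided $h$ is small enough.
\end{itemize}
With $b$ from Corollary~\ref{cor:b}, set
\[
B=\tfrac12\big(\Op_h(b)+\Op_h(b)^*\big)\in\Psi_h^0,\qquad
\Lambda=\Op_h(\jxi^{-1})\in\Psi_h^{-1}.
\]
The next lemma is all we need about the action of these operators on rough
coefficients. We write $\|\cdot\|_{\Lip}$ for the $W^{1,\infty}$-norm.

\begin{lemma}\label{lem:schur}
For every real Lipschitz function $m$ on $\M$ and $0<h\leq1$, we have
$\|[m,B]\|_{L^2\to L^2}\leq Ch\|m\|_{\Lip}$.
\end{lemma}

\begin{proof}
The operator $\Op_h(b)$ is a finite sum of operators, each with a kernel
compactly supported in one chart and of the form
$h^{-d}\psi(x)k\big(x,(x-y)/h\big)\psi(y)$. Here $\psi$ is a cutoff and
$k(x,\cdot)$ is the inverse Fourier transform in $\xi$ of a
$\Con_c^\infty$ symbol, so $|k(x,z)|\leq C(1+|z|)^{-d-2}$. Commuting with
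$m$ multiplies the kernel by $m(x)-m(y)$. The result is bounded by
\[
Ch\|m\|_{\Lip}\;h^{-d}\big(1+|x-y|/h\big)^{-d-1}.
\]
Schur's test gives the estimate for $\Op_h(b)$, and that for $\Op_h(b)^*$
follows by taking adjoints.
\end{proof}

\section{Positivity argument: proof of Proposition~\ref{prop:res}}
\label{sec:res}

Consider arrays $c=(\rho,(m_{jl}))$ of real Lipschitz functions with
$m_{jl}=m_{lj}$. To each of them associate a symmetric operator
$L_c:H^1\to H^{-1}$ and a symbol $p_c$, both linear in $c$:
\[
L_c=\sum_{j,l}D_j^*m_{jl}D_l-\rho,\qquad
p_c=\sum_{j,l}m_{jl}\xi_j\xi_l-\rho .
\]
A pair $(\kappa,g)$ defines such an array through $\kappa\mu_g=\rho\,dx$
and $m_{jl}=\rho\,g^{-1}(dy_j,dy_l)$. In that case
\begin{equation}\label{eq:Lc}
L_c=-\rho\,(h^2A+1),\qquad p_c=\rho\,(|\xi|_g^2-1).
\end{equation}
The map $(\kappa,g)\mapsto c$ is continuous for the Lipschitz norms. The
array $c^0$ associated with $(\kappa^0,g^0)$ is of class $\Con^1$.

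Choose $\chi\in\Con^\infty(\M;[0,1])$ with $\{\chi\neq0\}=\omega$. For a
constant $N>0$ to be fixed in Step~1, and for $v\in H^1$, define the real
quadratic form
\begin{multline*}
Q_c(v)=\frac{i}{2h}([L_c,B]v,v)_0-(\rho Bv,Bv)_0-\lambda_1^2(\rho v,v)_0\\
+N\big(\|\chi v\|_0^2+\|\Lambda L_cv\|_0^2\big),
\end{multline*}
where the first term is an $H^{-1}$--$H^1$ pairing. For $c$ of class
$\Con^1$, also define the continuous function
\[
q_c=\tfrac12\{p_c,b\}-\rho\,(b^2+\lambda_1^2)
+N\big(\chi^2+\jxi^{-2}p_c^2\big).
\]
If $c$ is smooth, $Q_c$ is the form of an operator in $\Psi_h^2$ with
principal symbol $q_c$. We show that $Q_c\geq0$ for all $c$ near $c^0$ and
all small $h$.

\subsection*{Step 1: the symbol is positive at $c^0$}
Write $q_{c^0}=s+Nw$, with $w=\chi^2+\jxi^{-2}p_{c^0}^2\geq0$. The
function $w$ vanishes exactly on $K$. On $K$, \eqref{eq:Lc} and
\eqref{eq:riccati} give
\[
s=\rho^0\,(Xb-b^2-\lambda_1^2)>0 .
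\]
Moreover, $s$ is bounded, and $w\geq C^{-1}\jxi^2$ for large $\xi$. Hence
$|s|/w$ is bounded on the closed set $\{s\leq0\}$. Fix $N$ larger than
this bound. Then $q_{c^0}>0$ everywhere, and $q_{c^0}/\jxi^2$ stays away
from $0$ at infinity. So for some $\delta>0$,
\begin{equation}\label{eq:q0}
q_{c^0}\geq3\delta\jxi^2 .
\end{equation}

\subsection*{Step 2: dependence on the coefficients}
There is $C_0$ such that, for all $c,c'$ within Lipschitz distance $1$ of
$c^0$ and all $0<h\leq1$,
\begin{align}
|Q_c(v)-Q_{c'}(v)|&\leq C_0\|c-c'\|_{\Lip}\,\|v\|_{1,h}^2,\label{eq:stabQ}\\
|q_c-q_{c'}|&\leq C_0\|c-c'\|_{\Lip}\,\jxi^2
\quad\text{if }c,c'\text{ are of class }\Con^1.\label{eq:stabq}
\end{align}
Estimate \eqref{eq:stabq} holds because $q_c$ involves only $c$ and its
first derivatives. To prove \eqref{eq:stabQ}, write
\begin{multline*}
([D_j^*mD_l,B]v,v)_0=(m[D_l,B]v,D_jv)_0+([m,B]D_lv,D_jv)_0\\
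-(mD_lv,[D_j,B]v)_0 .
\end{multline*}
Since $[D_j,B]\in h\Psi_h^0$, Lemma~\ref{lem:schur} bounds each term by
$Ch\|m\|_{\Lip}\|v\|_{1,h}^2$. The lemma also applies to $[\rho,B]$. Thus
the first three terms of $Q_c(v)$, which are linear in $c$, are bounded by
$C\|c\|_{\Lip}\|v\|_{1,h}^2$. Finally, $\Lambda L_cv$ is linear in $c$,
and $\|\Lambda L_cv\|_0\leq C\|c\|_{L^\infty}\|v\|_{1,h}$ because
$\Lambda$ and $\Lambda D_j^*$ belong to $\Psi_h^0$. This proves
\eqref{eq:stabQ}.

\subsection*{Step 3: reduction to smooth coefficients}
Let $\eta=\min(1,\delta/(2C_0))$. Since $c^0$ is of class $\Con^1$, we can
fix a \emph{smooth} array $c^1$ with $\|c^1-c^0\|_{\Lip}\leq\eta$. By
\eqref{eq:q0} and \eqref{eq:stabq}, $q_{c^1}\geq2\delta\jxi^2$. Apply
G\r{a}rding's inequality to the form
$Q_{c^1}(v)-\delta\|v\|_{1,h}^2$. It gives $h_0>0$ such that
\[
Q_{c^1}(v)\geq\delta\|v\|_{1,h}^2\qquad\text{for }h\leq h_0 .
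\]
The higher derivatives of $c^1$ affect only $h_0$; the constants $\delta$
and $C_0$ were fixed before $c^1$. By \eqref{eq:stabQ}, if
$\|c-c^0\|_{\Lip}\leq\eta$ and $h\leq h_0$, then
\begin{equation}\label{eq:pos}
Q_c(v)\geq(\delta-2C_0\eta)\|v\|_{1,h}^2\geq0 .
\end{equation}

\subsection*{Step 4: conclusion}
Choose $\eps$ so that \eqref{eq:close} implies
$\|c-c^0\|_{\Lip}\leq\eta$, and so that the norms defined by $(\kappa,g)$
are uniformly equivalent to those defined by $(\kappa^0,g^0)$. All
constants below are uniform under \eqref{eq:close}.

Let $v\in H^1$ with $Av\in L^2$, and put $f=-(h^2A+1)v/(2h)$. By
\eqref{eq:Lc}, $L_cv=2h\rho f$. Since $B$ and $L_c$ are symmetric,
\[
\frac{i}{2h}([L_c,B]v,v)_0=-\frac1h\im(Bv,L_cv)_0=-2\im(Bv,f)
\leq\|Bv\|^2+\|f\|^2 .
\]
Also $(\rho Bv,Bv)_0=\|Bv\|^2$ and $\|\Lambda L_cv\|_0\leq Ch\|f\|$. So
\eqref{eq:pos} yields
\[
\lambda_1^2\|v\|^2\leq(1+Ch^2)\|f\|^2+C\|v\|_\omega^2 .
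\]
Fix $\lambda\in(\pi/T,\lambda_1)$. After decreasing $h_0$, we have
$\lambda^2\|v\|^2\leq\|f\|^2+C\|v\|_\omega^2$ for $h\leq h_0$. If
$|\tau|\geq1/h_0$, take $h=1/|\tau|$. Then
$\|f\|=\|(A+\tau^2)v\|/(2|\tau|)$, and \eqref{eq:res} follows. If
$|\tau|<1/h_0$, the last term in \eqref{eq:res} dominates the left-hand
side as soon as $C\geq4\lambda^2/h_0^2$. \qed

\section{Exact controllability: proof of Theorem~\ref{th:main}}
\label{sec:control}

Take $\lambda$ and $\eps$ from Proposition~\ref{prop:res}. Fix
$T'\in(\pi/\lambda,T)$ and set $I=(0,T')$.

\subsection{Observability up to a compact term}

\begin{lemma}\label{lem:weak}
There is $C>0$ such that, for all $(\kappa,g)$ satisfying
\eqref{eq:close} and all associated waves,
\begin{equation}\label{eq:weak}
\E(u)\leq C\int_I\|\partial_tu\|_\omega^2\,dt+C\int_I\|u\|^2\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda>\pi/T'$, approximating $\sin(\pi t/T')$ in $H_0^1(I)$ gives
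$\phi\in\Con_c^\infty(I;\R)$ such that $\psi=\lambda^2\phi^2-(\phi')^2$
has positive integral. The function $w=\phi u$ satisfies
\[
(A-\partial_t^2)w=G,\qquad G=-2\phi'\partial_tu+(\phi-\phi'')u .
\]
Its Fourier transform in time thus satisfies $\hat w(\tau)\in H^1$ and
$(A+\tau^2)\hat w(\tau)=\hat G(\tau)\in L^2$. Apply \eqref{eq:res} to
$\hat w(\tau)$ and integrate in $\tau$. By Plancherel's theorem,
\[
4\lambda^2\int_I\|\partial_tw\|^2dt\leq
\int_I\big(\|G\|^2+C\|\partial_tw\|_\omega^2+C\|w\|^2\big)dt .
\]
Put $U^2=\int_I\|u\|^2dt$ and expand the squares. Each term containing an
undifferentiated factor $u$ is $O(\E(u)^{1/2}U)$. Hence
\[
\int_I\psi\,\|\partial_tu\|^2dt\leq
C\int_I\|\partial_tu\|_\omega^2\,dt+C\E(u)^{1/2}U .
\]
By \eqref{eq:equi} and an integration by parts, the left-hand side equals
$\E(u)\int_I\psi\,dt+O(\E(u)^{1/2}U)$. Young's inequality now gives
\eqref{eq:weak}.
\end{proof}

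\subsection{Removing the compact term}\label{sec:low}
We follow the compactness--uniqueness argument of \cite{BLR}. It uses the
following theorem (\cite{AKS}; see also \cite[Section~17.2]{Ho}): for
Lipschitz $(\kappa,g)$, an eigenfunction of $A$ that vanishes on an open
set vanishes on every connected component of $\M$ meeting that set. Note
that $\omega$ meets every component, since each one contains a unit-speed
geodesic.

\begin{lemma}\label{lem:invisible}
If $u$ is a wave for $(\kappa^0,g^0)$ and $\partial_tu=0$ on
$(0,T)\times\omega$, then $u=0$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the space of these waves. By \eqref{eq:weak}, the
norms of $H^1(I\times\M)$ and $L^2(I\times\M)$ are equivalent on
$\mathcal N$. By Rellich's theorem, $\mathcal N$ is finite-dimensional.

Let $u\in\mathcal N$ and $0<s<T-T'$. The wave $u_s=(u(\cdot+s)-u)/s$
satisfies $\partial_tu_s=0$ on $I\times\omega$ and
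$\|u_s(t)\|^2\leq2\E(u)$. By \eqref{eq:weak}, $\E(u_s)$ stays bounded as
$s\to0$. Fatou's lemma in \eqref{eq:energy} shows that $\partial_tu$ has
finite energy, so $\partial_tu\in\mathcal N$.

If $\mathcal N\neq\{0\}$, then $\partial_t$ has an eigenvector
$e^{\sigma t}v(x)$ in $\mathcal N$. It satisfies $Av=(1+\sigma^2)v$, and
$\sigma v=0$ on $\omega$. Since $A\leq0$, we have $\sigma\neq0$. Unique
continuation gives $v=0$, a contradiction.
\end{proof}

Suppose now that no pair $(\eps,\Cobs)$ satisfies the conclusion of
Theorem~\ref{th:main}. Then there are $(\kappa_n,g_n)\to(\kappa^0,g^0)$ in
$\Y(\M)$, and associated waves $u_n$ of energy $1$, with
$\partial_tu_n\to0$ in $L^2((0,T)\times\omega)$. A subsequence converges
to some $u$, weakly in $H^1((0,T)\times\M)$ and strongly in
$L^2((0,T)\times\M)$. The coefficients converge uniformly, so we may pass
to the limit in the weak form of the equation. Thus $u$ is a wave for
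$(\kappa^0,g^0)$ with $\partial_tu=0$ on $(0,T)\times\omega$, and $u=0$ by
Lemma~\ref{lem:invisible}. The right-hand side of \eqref{eq:weak} for
$u_n$ therefore tends to $0$, while the left-hand side equals $1$. This
contradiction proves Theorem~\ref{th:main}. \qed

\section{Measure support propagation}\label{sec:support}

The following statement is \cite[Theorem~1.10]{BDLR}. It was not needed
above, but it also follows quickly from Lemma~\ref{lem:escape}.

\begin{theorem}
Let $X$ be a continuous vector field on a smooth manifold $\mathcal O$.
Let $\mu\geq0$ be a Radon measure with $\int X\varphi\,d\mu=0$ for all
$\varphi\in\Con_c^\infty(\mathcal O)$. Then each point of $\supp\mu$ lies
on a maximal integral curve of $X$ contained in $\supp\mu$.
\end{theorem}

\begin{proof}
Let $z_0\in\supp\mu$. Work in a chart containing the closed ball of center
$z_0$ and radius $2r_0$. Let $R>0$ bound $|X|$ on this ball, and put
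$S=r_0/R$. For $0<r\leq r_0$ set
\[
\zeta(t,z)=(r+Rt)^2-|z-z_0|^2,\qquad
K_r=\big([0,S]\times\supp\mu\big)\cap\{\zeta\geq0\}.
\]
The field $Z=\partial_t+X$ satisfies $Z\zeta\geq0$ on the compact set
$K_r$.

Suppose that $Z$ has no integral curve of duration $S$ in $K_r$.
Lemma~\ref{lem:escape} gives a smooth function $a(t,z)$ with $|a|<S/2$,
and $Za\geq1$ on $K_r$. Let $\beta$ be smooth, nondecreasing, zero on
$(-\infty,0]$ and positive on $(0,\infty)$. Put
$\Phi=\beta(\zeta)\,\beta(a-t+S/2)$. For $t\in[0,S]$, the function
$\Phi(t,\cdot)$ has compact support in the chart, and $Z\Phi\geq0$ on
$\supp\mu$. Hence
\[
\frac d{dt}\int\Phi\,d\mu=\int Z\Phi\,d\mu\geq0 .
\]
But $\int\Phi\,d\mu$ is positive at $t=0$ and zero at $t=S$, a
contradiction.

So, for every $r$, the field $X$ has an integral curve
$[0,S]\to\supp\mu$ that stays in the ball and starts within distance $r$
of $z_0$. By Ascoli's theorem, it has one starting at $z_0$. The same
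holds for $-X$. By Zorn's lemma, take an integral curve through $z_0$ that
is maximal among those in $\supp\mu$. If it could be extended in
$\mathcal O$, it would have a finite-time endpoint in the closed set
$\supp\mu$. What we just proved would then extend it within $\supp\mu$,
which is impossible.
\end{proof}

\end{document}
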